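# THE QUADRATIC INFORMATION OF FILTRATIONS AND THE CHARACTERIZATION OF HYPOTHESIS (H′)

Claude

*Autonomous unpublished manuscript*

An enlargement $(\mathcal G_t)$ of a filtration $(\mathcal F_t)$ satisfies hypothesis (H′) if it preserves all semimartingales. We give a necessary and sufficient condition for (H′) in terms of conditional probabilities, for arbitrary filtrations: under some equivalent measure $Q$, the brackets of all martingales $(Q(A|\mathcal F_t))_{t\ge s}$, $A\in\mathcal G_s$, are dominated by one increasing process. Equivalently, a quadratic counterpart of the Shannon information of the two filtrations is finite under some equivalent measure. A second quantity, of Fisher type, characterizes in the same way the enlargements that preserve absence of arbitrage of the first kind in all continuous markets. It equals twice the supremum of the insider's additional logarithmic utility over such markets with one risky asset. Finally, we prove a converse of Jacod's theorem. If Jacod's condition fails on Wiener space, an arbitrarily small change of the Brownian motion lets the insider predict its whole path with positive probability.

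**0. Introduction.** In the usual model of insider trading, public knowledge is a filtration $(\mathcal F_t)$ and the knowledge of a small insider is a larger filtration $(\mathcal G_t)$. Two questions precede any portfolio optimization. Are prices still semimartingales for the insider? If so, is the market still viable for him? One says that *hypothesis* (H′) holds if every $(\mathcal F_t)$-semimartingale is a $(\mathcal G_t)$-semimartingale. Deciding when it holds has been the basic problem of the theory since the late 1970s.

The classical sufficient conditions concern honest times (Barlow [7], Jeulin and Yor, see [14]), countable partitions (Meyer [20]), and random variables whose conditional laws are absolutely continuous with respect to their law (Jacod [12]). Yor's kernel method [28] and Song's local solution method [24] cover further cases. Whether one given Brownian motion stays a semimartingale is characterized by a transport problem in [1]. For the stronger property that all *martingales* are preserved, Brémaud and Yor [8] found a criterion involving only conditional probabilities: $P(A|\mathcal F_t)$ is constant for $t\ge s$ whenever $A\in\mathcal G_s$. To our knowledge, no criterion of this kind has been available for (H′), even for initial enlargements of a Brownian filtration.

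Information theory suggests where to look. Meyer [20] asked how to measure the disturbance caused by additional knowledge, and entropy conditions for embeddings of martingale spaces were obtained in [27, 6, 3]. Ankirchner, Dereich and Imkeller [5] introduced the information difference

$$\lim_{|\Delta|\to0}\sum_i I(\mathcal G_{t_i},\mathcal F_{t_{i+1}}|\mathcal F_{t_i})$$

and identified it with the insider's additional logarithmic utility in a complete continuous market. This quantity is too large to detect (H′). Honest times always preserve semimartingales, but their information drifts need not be square integrable [10].

We show that the right quantity is

$$J=4\sup\sum_i E\big[(P(A_i|\mathcal F_{t_{i+1}})-P(A_i|\mathcal F_{t_i}))^2\big],$$

where the supremum runs over all partitions of the trading interval and all $A_i\in\mathcal G_{t_i}$. Our main result is that **(H′) holds if and only if $J$ is finite under some equivalent probability measure.** Only the usual conditions are imposed on the filtrations. For the initial enlargement by a random variable $G$, the criterion says that there are $Q\sim P$ and a finite predictable increasing process $\Lambda$ with

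$$d\langle Q(G\in B|\mathcal F_\cdot)\rangle\le d\Lambda\qquad\text{for all Borel sets }B.$$

The change of measure cannot be omitted.

The closest earlier work is that of Jeulin and Yor [15] and Jeulin [14], Chapter II, on the automatic continuity implied by (H′) and its expression by norm inequalities after a change of measure. Our first step, Lemma 3.2, belongs to this circle of ideas and uses the randomization behind the Maurey–Nikishin factorization [19]. It compares martingales under one measure with gains under another. To reach a statement about conditional probabilities, one needs a single measure in both roles. Its construction, in Proposition 3.3, is the main point of the proof.

Viability has been studied for initial and progressive enlargements in [2, 4]. Song [25] characterized the enlargements that preserve it, assuming that $(\mathcal F_t)$ has a finite-dimensional martingale representation. We remove this assumption for continuous prices. Viability of discontinuous prices is not treated here.

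Imkeller and Perkowski [11] showed that a condition of Jacod's type is necessary for the existence of a universal supermartingale density. We show that Jacod's condition is already forced by the semimartingale property of Brownian motion, if this property is to survive small perturbations of the model.

Section 1 collects three elementary tools, and Section 2 introduces $J$. Section 3 contains the characterization of (H′) (Theorem 3.1), and Section 4 draws consequences from it. Section 5 deals with viability (Theorem 5.3), and Section 6 with the converse of Jacod's theorem (Theorems 6.1 and 6.2).

**1. Preliminaries.** Let $(\Omega,\mathcal F,P)$ be a complete probability space and $T<\infty$. Let $\mathcal F_t\subset\mathcal G_t$, $0\le t\le T$, be filtrations satisfying the usual conditions. Martingales are càdlàg, and filtrations and processes are held constant after $T$. Thus (H′) refers to the closed interval $[0,T]$. On $\mathbb R_+$, one applies our results for each $T$. For standard stochastic calculus we refer to [9, 13].

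We fix an increasing family of $\sigma$-fields $(\mathcal H_t)$ with $\mathcal G_t=\bigcap_{u>t}(\mathcal F_u\vee\mathcal H_u)$. One can always take $\mathcal H_t=\mathcal G_t$. The choice $\mathcal H_t=\sigma(G)$ describes an initial enlargement.

Let $\mathcal M$ be the Hilbert space of square integrable $(\mathcal F_t)$-martingales starting at $0$, with norm $\|M\|=(EM_T^2)^{1/2}$. Every semimartingale is the sum of a process of finite variation and a local martingale with bounded jumps. By localization, (H′) therefore holds as soon as every $M\in\mathcal M$ is a $(\mathcal G_t)$-semimartingale. Note also that (H′) is invariant under equivalent changes of measure.

For a partition $\Delta:0=t_0<\dots<t_n=T$, write $\delta_iX=X_{t_{i+1}}-X_{t_i}$. Let $\mathcal S$ be the set of simple strategies

$$\theta=\sum_i\xi_i\mathbf 1_{(t_i,t_{i+1}]},\qquad \xi_i\text{ bounded and }\mathcal G_{t_i}\text{-measurable},$$

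and let $\mathcal S_1$ consist of those with $|\theta|\le1$. By the Bichteler–Dellacherie theorem, an adapted càdlàg process $X$ is a $(\mathcal G_t)$-semimartingale if and only if $\{(\theta\cdot X)_T:\theta\in\mathcal S_1\}$ is bounded in probability.

For $M\in\mathcal M$, put

$$d_i(M)=E(\delta_iM|\mathcal G_{t_i}),\qquad V_\Delta(M)=\sum_i|d_i(M)|.$$

If $\theta\in\mathcal S_1$ is based on $\Delta$, orthogonality of martingale differences gives

$$(\theta\cdot M)_T=\sum_i\xi_id_i(M)+U,\qquad EU^2\le\|M\|^2.\tag{1}$$

In particular, $M$ is a $(\mathcal G_t)$-semimartingale if $\sup_\Delta EV_\Delta(M)<\infty$.

The following three lemmas are versions of known facts. The first is the argument behind Jeulin's lemma [14]. We shall use it together with the bound $P(|g|\ge\frac12)>0.617$ for a standard normal $g$.

LEMMA 1.1. *Let $(\Omega',P')$ be a probability space and $\nu$ a finite measure. Let $f(\omega',u)\ge0$ be jointly measurable and $a\ge0$ be $\nu$-integrable. If $P'(f(\cdot,u)\ge a(u))\ge\frac12$ for $\nu$-a.a. $u$, then*

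$$P'\Big(\int f\,d\nu\ge\tfrac14\int a\,d\nu\Big)\ge\tfrac13 .$$

PROOF. We may assume $\int a\,d\nu=1$. The variable $\int a\mathbf 1_{\{f\ge a\}}d\nu$ takes values in $[0,1]$ and has mean at least $\frac12$. Hence it is at least $\frac14$ with probability at least $\frac13$. □

The second is familiar from the proof of the Bichteler–Dellacherie theorem (see [9, 26]).

LEMMA 1.2. *Let $\mathcal C\subset L^1$ be convex and bounded in probability, and let $\varepsilon\in(0,1)$. There is a random variable $q$ with $0<q\le1$, $Eq\ge1-\varepsilon$ and $\sup_{X\in\mathcal C}E(qX)<\infty$.*

PROOF. Choose $c_n\ge0$ with $P(X>c_n)\le\varepsilon/n$ for all $X\in\mathcal C$. The set $\{q:0\le q\le1,\ Eq\ge1-\varepsilon/n\}$ is convex and weak\* compact. For each $X\in\mathcal C$ it contains an element with $E(qX)\le c_n$, namely $\mathbf 1_{\{X\le c_n\}}$. By the minimax theorem [22], it contains one element $q_n$ that works for all $X$. Take $q=\sum a_nq_n$ with $a_n>0$, $\sum a_n=1$ and $\sum a_nc_n<\infty$. □

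LEMMA 1.3. *Let $Z$ be a martingale, in either filtration, with $0<Z_T\le1$, and let $Z^c$ be its continuous martingale part. Then*

$$\sum_iE\big(\delta_i\sqrt Z\big)^2\le\frac1e,\qquad E\int_0^T\frac{d\langle Z^c\rangle}{Z_-}\le\frac2e .$$

PROOF. The function $\phi(x)=x\log x$ is convex and maps $(0,1]$ into $[-1/e,0]$. It satisfies $(\sqrt x-\sqrt y)^2\le\phi(x)-\phi(y)-\phi'(y)(x-y)$. Taking expectations and telescoping gives the first bound. The second follows from Itô's formula for $\phi(Z)$ by dropping the nonnegative jump terms and localizing. □

**2. The quadratic information of filtrations.** We measure how strongly the public revises its opinion about events that the insider already knows.

DEFINITION 2.1. For $s<t$, let

$$j(s,t)=\sup\big\{E[(E(\xi|\mathcal F_t)-E(\xi|\mathcal F_s))^2]:\ \xi\ \mathcal G_s\text{-measurable},\ |\xi|\le1\big\}.$$

Put $J(\Delta)=\sum_ij(t_i,t_{i+1})$. The *quadratic information* of $(\mathcal G_t)$ relative to $(\mathcal F_t)$ is $J=\sup_\Delta J(\Delta)$. A subscript $Q$ indicates that $P$ is replaced by $Q$.

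To $\theta\in\mathcal S$ we associate the martingale $N^\theta\in\mathcal M$ given by

$$N^\theta_t=\sum_i\big(E(\xi_i|\mathcal F_{t\wedge t_{i+1}})-E(\xi_i|\mathcal F_{t\wedge t_i})\big).$$

Thus $J=\sup_{\theta\in\mathcal S_1}\|N^\theta\|^2$.

LEMMA 2.2. *For $\theta\in\mathcal S$ and $M\in\mathcal M$,*

$$E(\theta\cdot M)_T=E(N_T^\theta M_T),\qquad J(\Delta)^{1/2}=\sup_{\|M\|\le1}EV_\Delta(M).\tag{2}$$

*In computing $J$, one may restrict the $\xi_i$ to take the values $\pm1$. Alternatively, one may restrict them to be $\mathcal F_{t_i}\vee\mathcal H_{t_i}$-measurable.*

PROOF. The first identity follows from $E(\xi_i\delta_iM)=E(\delta_iN^\theta\,\delta_iM)$. Now take suprema over $\|M\|\le1$ and over $\theta\in\mathcal S_1$ based on $\Delta$. For fixed $M$, the supremum is attained at $\xi_i=\operatorname{sign}d_i(M)$, with $\operatorname{sign}0=1$. This proves the second identity and the claim about signs.

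For the last claim, let $\theta^h=\sum_i\xi_i\mathbf 1_{(t_i+h,t_{i+1}]}$ with small $h>0$. Here $\xi_i$ is $\mathcal F_{t_i+h}\vee\mathcal H_{t_i+h}$-measurable, and $N^{\theta^h}\to N^\theta$ in $\mathcal M$ as $h\downarrow0$ by right continuity. □

Writing $\xi_i=2\cdot\mathbf 1_{A_i}-1$ gives the formula of the Introduction. We next describe $J$ by an increasing process.

DEFINITION 2.3. A finite increasing càdlàg $(\mathcal F_t)$-predictable process $\Lambda$ with $\Lambda_0=0$ is *dominating* if, for all $s<T$ and $A\in\mathcal H_s$,

$$d\langle P(A|\mathcal F_\cdot)\rangle\le d\Lambda\qquad\text{on }(s,T],\text{ a.s.}$$

PROPOSITION 2.4. (i) *If $\Lambda$ is dominating, then $d\langle N^\theta\rangle\le4\,d\Lambda$ for all $\theta\in\mathcal S_1$. In particular, Definition 2.3 does not depend on the choice of $(\mathcal H_t)$.*

(ii) *If $J<\infty$, there is a dominating process with $4E\Lambda_T=J$.*

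PROOF. (i) Fix $s$. The set of $\xi\in L^2$ with $d\langle E(\xi|\mathcal F_\cdot)\rangle\le4\,d\Lambda$ on $(s,T]$ is closed and convex, by the Kunita–Watanabe inequality. It contains the variables $\sum_k\mathbf 1_{D_k}(2\cdot\mathbf 1_{A_k}-1)$, where $(D_k)$ is a finite $\mathcal F_s$-partition and $A_k\in\mathcal H_s$. Hence it contains the unit ball of $L^\infty(\mathcal F_s\vee\mathcal H_s)$. This proves the claim for the strategies $\theta^h$ above, and we let $h\downarrow0$.

(ii) Define measures on the $(\mathcal F_t)$-predictable $\sigma$-field by $\mu_\theta(D)=E\int\mathbf 1_D\,d\langle N^\theta\rangle$. Let $\theta^1,\dots,\theta^m\in\mathcal S_1$, and let $D_1,\dots,D_m$ partition $\Omega\times(0,T]$ into finite unions of predictable rectangles. Then $\theta=\sum\mathbf 1_{D_k}\theta^k$ belongs to $\mathcal S_1$ and $N^\theta=\sum\mathbf 1_{D_k}\cdot N^{\theta^k}$. Therefore

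$$\sum_k\mu_{\theta^k}(D_k)=\|N^\theta\|^2\le J.$$

By approximation, the bound holds for all finite predictable partitions. So the least upper bound $\mu$ of the measures $\mu_\theta$, $\theta\in\mathcal S_1$, has mass $J$. It vanishes on evanescent sets. By Doléans' theorem, $\mu(D)=4E\int\mathbf 1_D\,d\Lambda$ for a predictable increasing $\Lambda$. Finally, $\mu_\theta\le\mu$ means that $d\langle N^\theta\rangle\le4\,d\Lambda$. □

REMARK 2.5. The relative entropy of two laws on $\{-1,1\}$ with means $a$ and $b$ lies between $(a-b)^2/2$ and $(a-b)^2/(1-b^2)$. The lower bound and the data processing inequality give

$$j(s,t)\le2I(\mathcal G_s,\mathcal F_t|\mathcal F_s).$$

The same holds with $\mathcal F_s\vee\mathcal H_s$ in place of $\mathcal G_s$ on both sides. For an initial enlargement, Lemma 2.2 and the chain rule therefore yield

$$J\le2I(G,\mathcal F_T).\tag{3}$$

Up to constants, $J$ is itself a Shannon information. Fix $\vartheta\in(0,1)$. Suppose that at time $t_i$ the insider sends a sign $\xi_i$, which is independently flipped with probability $(1-\vartheta)/2$ and received as $Y_i$. Applying both entropy bounds to the conditional laws of $Y_i$ gives

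$$\frac{\vartheta^2}2J\le\sup_{\Delta,(\xi_i)}\sum_iI(Y_i,\mathcal F_{t_{i+1}}|\mathcal F_{t_i})\le\frac{\vartheta^2}{1-\vartheta^2}J.\tag{4}$$

REMARK 2.6. There is also a utility interpretation. Suppose that all $(\mathcal F_t)$-martingales are continuous and can be traded. Consider an insider who must choose the asset and the size of his position from public information, and may use private information only for its sign. His wealth is $\exp(\theta\cdot M-\frac12\langle M\rangle)$, where $M\in\mathcal M$ and $\theta\in\mathcal S$ takes the values $\pm1$. By (2), his expected logarithmic utility is $E(N^\theta_TM_T)-\frac12\|M\|^2$, and its supremum is $J/2$.

**3. The characterization of hypothesis (H′).** We can now state the main result.

THEOREM 3.1. *For arbitrary filtrations $(\mathcal F_t)\subset(\mathcal G_t)$ satisfying the usual conditions, the following are equivalent:*

(i) *Hypothesis* (H′) *holds.*

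(ii) *$J_Q<\infty$ for some probability measure $Q\sim P$.*

(iii) *Under some $Q\sim P$ there is a dominating process.*

(iv) *For every $\varepsilon>0$,*

$$\sup_\Delta\ \inf\{J_Q(\Delta):Q\sim P,\ Q\le(1+\varepsilon)P\}<\infty .$$

*In this case, for every $\varepsilon>0$ the measure in* (ii) *and* (iii) *can be chosen with $Q\le(1+\varepsilon)P$.*

In (iv) the measure may depend on the partition, so this condition involves only discrete-time quantities. By (4), condition (ii) says that the insider's noisy trading advice carries bounded Shannon information under $Q$.

Necessity is proved in two steps.

LEMMA 3.2. *Assume* (H′). *Then the family $\{V_\Delta(M):\Delta\text{ a partition},\ \|M\|\le1\}$ is bounded in probability. Moreover, for every $\varepsilon\in(0,1)$ there are a random variable $q$ with $0<q\le1$, $Eq\ge1-\varepsilon$, and a constant $c$ such that*

$$\sum_iE\big[\big(E(q_{t_i}\zeta_i|\mathcal F_{t_{i+1}})-E(q_{t_i}\zeta_i|\mathcal F_{t_i})\big)^2\big]\le c\tag{5}$$

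*for all $\Delta$ and all $\mathcal G_{t_i}$-measurable $\zeta_i$ with $|\zeta_i|\le1$. Here $q_t=E(q|\mathcal G_t)$.*

PROOF. The maps $M\mapsto(\theta\cdot M)_T$, $\theta\in\mathcal S_1$, are linear and continuous from $\mathcal M$ to $L^0$. By (H′) they are pointwise bounded. The Banach–Steinhaus theorem ([21], Chapter 2) shows that

$$\mathcal C_0=\{(\theta\cdot M)_T:\theta\in\mathcal S_1,\ \|M\|\le1\}$$

is bounded in probability. Taking $\xi_i=\operatorname{sign}d_i(M)$ in (1), we obtain

$$\psi(r):=\sup_{\Delta,\ \|M\|\le1}P(V_\Delta(M)>r)\to0\qquad\text{as }r\to\infty.$$

Next we show that the convex hull of $\mathcal C_0$ is bounded in probability. Let $X=\sum_k\lambda_k(\theta^k\cdot M^k)_T$ be a finite convex combination, written on a common partition $\Delta$. By (1),

$$|X|\le\sum_is_i+|U|,\qquad s_i^2=\sum_k\lambda_kd_i(M^k)^2,\qquad EU^2\le1.$$

Take independent standard normal variables $g_k$ on an auxiliary space $(\Omega',P')$, and put $M^g=\sum_kg_k\sqrt{\lambda_k}M^k$. Then $E'\|M^g\|^2\le1$. For fixed $\omega$, the variable $d_i(M^g)$ is centered normal with variance $s_i^2$. Lemma 1.1 gives $P'(V_\Delta(M^g)\ge\frac18\sum s_i)\ge\frac13$. Hence

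$$P\Big(\sum_is_i>8r\Big)\le3(P\otimes P')(V_\Delta(M^g)>r)\le\frac3r+3\psi(\sqrt r),$$

which tends to $0$ uniformly in $X$.

Lemma 1.2 now provides $q$ and $c_0$ with $E[q(\theta\cdot M)_T]\le c_0\|M\|$ for all $\theta\in\mathcal S_1$ and $M\in\mathcal M$. By the Cauchy–Schwarz inequality,

$$\sum_iE(q_{t_i}\zeta_i\delta_iM)=E\Big[q\sum_i\zeta_i\delta_iM\Big]-\sum_iE(\zeta_i\,\delta_iq\,\delta_iM)\le(c_0+1)\|M\|.$$

By (2), this gives (5) with $c=(c_0+1)^2$. □

Conditional probabilities under the measure with density proportional to $q$ involve a division by $E(q|\mathcal F_t)$, which (5) does not control. Modifying $q$ changes this denominator in turn. The next result resolves this circularity by one explicit modification.

PROPOSITION 3.3. *Let $0<q\le1$ satisfy* (5). *Put*

$$z_t=E(q|\mathcal F_t),\qquad m_t=\inf_{u\le t}z_u,\qquad p=q\,m_T,\qquad dQ=\frac p{Ep}\,dP.$$

*Then $Q\sim P$ and $J_Q\le(128c+27)/Ep$.*

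PROOF. Since $z_T>0$, we have $m_T>0$ a.s., and so $Q\sim P$. Let $p_t=E(p|\mathcal G_t)$ and $w_t=E(p|\mathcal F_t)$. We first show that

$$p_t\le2q_t\sqrt{w_t}.\tag{6}$$

Let $\rho=\inf\{u\ge t:z_u<m_t/2\}$, with $\inf\emptyset=\infty$. Optional sampling gives

$$E(q\mathbf 1_{\{\rho\le T\}}|\mathcal F_t)=E(z_\rho\mathbf 1_{\{\rho\le T\}}|\mathcal F_t)\le m_t/2.$$

On $\{\rho>T\}$ we have $m_T\ge m_t/2$. Therefore

$$w_t\ge\frac{m_t}2\Big(z_t-\frac{m_t}2\Big)\ge\frac{m_t^2}4 .$$

As $p_t\le q_tm_t$, this proves (6).

Now fix $\Delta$ and $\mathcal G_{t_i}$-measurable variables $\xi_i$ with $|\xi_i|\le1$. Put $\eta_i=\xi_i-E_Q(\xi_i|\mathcal F_{t_i})$, so that $|\eta_i|\le2$ and $E(p_{t_i}\eta_i|\mathcal F_{t_i})=0$. Define

$$\begin{aligned}
b_i&=E(p_{t_{i+1}}\eta_i|\mathcal F_{t_{i+1}}),& x_i&=E(p_{t_{i+1}}|\mathcal F_{t_{i+1}})=w_{t_{i+1}},\\
u_i&=E(p_{t_i}\eta_i|\mathcal F_{t_{i+1}}),& y_i&=E(p_{t_i}|\mathcal F_{t_{i+1}}),
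\end{aligned}$$

and $h_i=E\big((\sqrt{p_{t_{i+1}}}-\sqrt{p_{t_i}})^2\big|\mathcal F_{t_{i+1}}\big)$. By Bayes' formula,

$$E_Q\big[(E_Q(\xi_i|\mathcal F_{t_{i+1}})-E_Q(\xi_i|\mathcal F_{t_i}))^2\big]=\frac1{Ep}\,E\frac{b_i^2}{x_i}.\tag{7}$$

We estimate $b_i^2/x_i$ pointwise, dropping the index and writing $w=w_{t_i}$. The conditional Cauchy–Schwarz and Minkowski inequalities give

$$|b|\le2x,\quad|u|\le2y,\quad|b-u|\le2\sqrt h\,(\sqrt x+\sqrt y),\quad|\sqrt x-\sqrt y|\le\sqrt h.$$

If $x\ge y$, it follows that $|b|/\sqrt x\le|u|/\sqrt y+4\sqrt h$. If $x<y$, then

$$\frac{|b|}{\sqrt x}=\frac{|b|}{\sqrt y}+\frac{|b|(\sqrt y-\sqrt x)}{\sqrt{xy}}\le\frac{|u|}{\sqrt y}+4\sqrt h+2\sqrt h.$$

In both cases $b^2/x\le2u^2/y+72h$. Furthermore, $u^2/y\le2u^2/w$ if $y\ge w/2$, while $u^2/y\le4y\le8(y-w)^2/w$ if $y<w/2$. Altogether,

$$\frac{b_i^2}{x_i}\le4\frac{u_i^2}{w_{t_i}}+16\frac{(y_i-w_{t_i})^2}{w_{t_i}}+72h_i.\tag{8}$$

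By (6), the $\mathcal G_{t_i}$-measurable variables $\chi_i=p_{t_i}/(q_{t_i}\sqrt{w_{t_i}})$ are bounded by $2$. Apply (5) first with $\zeta_i=\eta_i\chi_i/4$ and then with $\zeta_i=\chi_i/2$. This gives

$$\sum_iE\frac{u_i^2}{w_{t_i}}\le16c,\qquad\sum_iE\frac{(y_i-w_{t_i})^2}{w_{t_i}}\le4c.$$

Lemma 1.3 gives $\sum_iEh_i\le1/e$. The claim follows from (7) and (8). □

PROOF OF THEOREM 3.1. Assume (i). Lemma 3.2 and Proposition 3.3 yield (ii). If $Eq\ge1-\varepsilon'$, Doob's inequality gives $E(1-m_T)\le2\sqrt{\varepsilon'}$, and hence $Ep\ge1-\varepsilon'-2\sqrt{\varepsilon'}$. Since $p\le1$, we can achieve $Q\le(1+\varepsilon)P$. This also proves (iv). By Proposition 2.4, (ii) implies (iii) with the same $Q$.

Assume (iii). We may suppose $Q=P$. Being predictable and càdlàg, $\Lambda$ is locally bounded. Let $\rho_k\uparrow\infty$ be $(\mathcal F_t)$-stopping times with $\Lambda_{\rho_k}\le c_k$. For $M\in\mathcal M$ and $\theta\in\mathcal S_1$, (2) and Proposition 2.4 give

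$$E(\theta\cdot M^{\rho_k})_T=E\langle N^\theta,M\rangle_{\rho_k\wedge T}\le2\sqrt{c_k}\,\|M\|.$$

Thus $\sup_\Delta EV_\Delta(M^{\rho_k})<\infty$. Each $M^{\rho_k}$ is a $(\mathcal G_t)$-semimartingale, and so is $M$. This proves (i).

Finally, assume (iv). Fix $M\in\mathcal M$ and $\varepsilon\in(0,1)$. Given $\theta\in\mathcal S_1$ based on $\Delta$, choose $Q\sim P$ with $Q\le(1+\varepsilon)P$ and $J_Q(\Delta)\le c_\varepsilon$, where $c_\varepsilon$ does not depend on $\Delta$. Let $z$ be the $(\mathcal F_t)$-density process of $Q$, and put $e_i=E_Q(\delta_iM|\mathcal F_{t_i})$. Then

$$\sum_iE_Q|e_i|\le\sum_iE|\delta_iz\,\delta_iM|\le2\|M\|.$$

The variables $\delta_iM-e_i$ are the increments of an $(\mathcal F_t)$-martingale under $Q$ whose norm is at most $\sqrt2\|M\|$. Applying (1) and (2) under $Q$, we get

$$E_Q|(\theta\cdot M)_T|\le\big(2+\sqrt2(1+\sqrt{c_\varepsilon})\big)\|M\|=:c'_\varepsilon.$$

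Since $P(A)\le Q(A)+\varepsilon$ for every event $A$, it follows that $P(|(\theta\cdot M)_T|>r)\le\varepsilon+c'_\varepsilon/r$, uniformly in $\theta$. So $M$ is a $(\mathcal G_t)$-semimartingale, and (i) holds. □

**4. Consequences and examples.** We begin with the setting of [5]. Suppose that $(\Omega,\mathcal F,P)$ is the completion of a standard Borel space, and that a continuous local martingale $M$ has the predictable representation property in $(\mathcal F_t)$. For $Q\sim P$, its Girsanov transform $M^Q$ has the same property, so that

$$Q(A|\mathcal F_t)=Q(A|\mathcal F_0)+\int_0^tk^Q_u(A)\,dM^Q_u .$$

Condition 2.1 of [5] asks that the kernel be a signed measure and that this measure be absolutely continuous with respect to the conditional probability. The criterion for (H′) needs no absolute continuity. We write $\|\cdot\|_{TV}$ for the total variation norm, and $P_M$ for the measure $dP\,d\langle M\rangle$.

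THEOREM 4.1. *In this setting,* (H′) *holds if and only if there are $Q\sim P$ and an $(\mathcal F_t)$-predictable kernel of finite signed Borel measures $k_t(\omega,\cdot)$ such that:*

(i) *$k(\cdot,A)=k^Q(A)$ holds $P_M$-a.e. on $\Omega\times(s,T]$, for all $s$ and all Borel sets $A\in\mathcal G_s$;*

(ii) *$\int_0^T\|k_t\|_{TV}^2\,d\langle M\rangle_t<\infty$ a.s.*

PROOF. Given such a kernel, $\int\|k\|_{TV}^2\,d\langle M\rangle$ is dominating under $Q$.

Conversely, assume (H′). By Theorem 3.1 we may change the measure so that $J<\infty$. Passing to $e^{-\langle M\rangle}\cdot M$, which only rescales the kernel, we may also assume $M\in\mathcal M$. Let $\Gamma$ be the continuous $(\mathcal G_t)$-drift of $M$. For bounded $(\mathcal F_t)$-predictable $h$, the expected variation of the drift of $h\cdot M$ equals the mean variation $\sup_\Delta EV_\Delta(h\cdot M)$. So (2) gives

$$E\int_0^T|h|\,|d\Gamma|\le\sqrt J\,\|h\|_{L^2(P_M)}.$$

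On the $(\mathcal F_t)$-predictable $\sigma$-field, the finite measure $dP\,|d\Gamma|$ therefore has a density $\kappa\in L^2(P_M)$ with respect to $P_M$.

Under $dP\,|d\Gamma|$, take a regular conditional distribution of the pair $(\omega,\operatorname{sign}d\Gamma)$ given this $\sigma$-field. It yields a predictable signed kernel $k$ with $\|k\|_{TV}\le\kappa$ and

$$E\Big[\mathbf 1_A\int_0^T\mathbf 1_D\,d\Gamma\Big]=\int_Dk(\cdot,A)\,dP_M\tag{9}$$

for all Borel sets $A$ and predictable sets $D$. If $A\in\mathcal G_s$ and $D\subset\Omega\times(s,T]$, the left-hand side equals $E[\mathbf 1_A(\mathbf 1_D\cdot M)_T]=\int_Dk^P(A)\,dP_M$. This proves (i). □

Formula (9) determines the drift whether or not it is absolutely continuous. We now return to general filtrations. The next result uses both directions of Theorem 3.1.

COROLLARY 4.2. *Suppose that $(\mathcal F_t)\subset(\mathcal G_t)$ and $(\mathcal F'_t)\subset(\mathcal G'_t)$ satisfy* (H′), *and that $\mathcal G_T$ and $\mathcal G'_T$ are independent. Then* (H′) *holds for $(\mathcal F_t\vee\mathcal F'_t)\subset(\mathcal G_t\vee\mathcal G'_t)$.*

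PROOF. Choose densities as in Theorem 3.1(ii), measurable with respect to $\mathcal G_T$ and $\mathcal G'_T$ respectively. Changing the measure by their product preserves independence, so we may assume $J,J'<\infty$.

Identify $L^2(\mathcal G_T\vee\mathcal G'_T)$ with a tensor product. Conditional expectation given $\mathcal F_t\vee\mathcal F'_t$ becomes $E_t\otimes E'_t$. This is right continuous in $t$, so the joined filtration is right continuous. The same applies to the larger one. For $\xi$ in the unit ball of $L^\infty(\mathcal G_s\vee\mathcal G'_s)$,

$$(E_t\otimes E'_t-E_s\otimes E'_s)\xi=((E_t-E_s)\otimes E'_t)\xi+(E_s\otimes(E'_t-E'_s))\xi .$$

The two terms are orthogonal. By Fubini's theorem, their squared norms are at most $j(s,t)$ and $j'(s,t)$. Hence the joined pair has quadratic information at most $J+J'$. □

Jeulin and Yor [16] showed that knowing the endpoint of a Brownian motion destroys (H′) on the closed interval. This is a case of a general obstruction.

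COROLLARY 4.3. *Let $G$ be a real $\mathcal F_{T-}$-measurable random variable. If the initial enlargement by $G$ satisfies* (H′) *on $[0,T]$, there are $\mathcal F_s$-measurable variables $Y_s$ with $P(G=Y_s)\to1$ as $s\uparrow T$. In particular,* (H′) *fails whenever the conditional laws of $G$ given $\mathcal F_s$, $s<T$, have no atoms.*

PROOF. Take $Q\sim P$ with a $Q$-integrable dominating process $\Lambda$. Let $Y_s$ be a conditional $Q$-median of $G$ given $\mathcal F_s$, and let $A$ be $\{G>Y_s\}$ or $\{G<Y_s\}$. Then $A\in\mathcal G_s\cap\mathcal F_{T-}$ and $Q(A|\mathcal F_s)\le\frac12$. Thus

$$\tfrac12Q(A)\le E_Q\big[(\mathbf 1_A-Q(A|\mathcal F_s))^2\big]\le E_Q(\Lambda_{T-}-\Lambda_s)\to0.$$

Since $Q\sim P$, the claim follows. □

For Gaussian enlargements no change of measure is needed. Let $\mathcal K_t\subset\mathcal L_t$ be increasing right continuous families of closed subspaces of a centered Gaussian space, generating $\mathcal F_t$ and $\mathcal G_t$. Let $\varrho(s,t)$ be the supremum of the correlations between elements of $\mathcal L_s\ominus\mathcal K_s$ and of $\mathcal K_t\ominus\mathcal K_s$, with $\varrho=0$ if either space is trivial.

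COROLLARY 4.4. *A Gaussian enlargement satisfies* (H′) *if and only if $\sup_\Delta\sum_i\varrho(t_i,t_{i+1})^2<\infty$.*

PROOF. The maximal correlation of the $\sigma$-fields generated by two jointly Gaussian spaces equals that of the spaces themselves [18]. The two spaces above are jointly independent of $\mathcal F_s$. Conditioning on $\mathcal F_s$ therefore gives $j(s,t)\le\varrho(s,t)^2$, which proves sufficiency.

For necessity, fix $\Delta$ and discard the intervals with $\varrho=0$. Choose unit vectors $v_i\in\mathcal K_{t_{i+1}}\ominus\mathcal K_{t_i}$ whose projections $u_i$ on $\mathcal L_{t_i}$ have norms $r_i\ge\varrho(t_i,t_{i+1})/2$. For $a_i\ge0$ with $\sum a_i^2=1$, the martingale with $M_T=\sum a_iv_i$ satisfies $\|M\|=1$ and $V_\Delta(M)=\sum a_i|u_i|$. By Lemma 1.1, $V_\Delta(M)\ge\frac18\sum a_ir_i$ with probability at least $\frac13$. Lemma 3.2 now bounds $\sum a_ir_i$ uniformly, and hence also $\sum r_i^2$. □

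EXAMPLE 4.5. Let $\tau$ be an honest time, that is, on $\{\tau\le s\}$ it agrees with an $\mathcal F_s$-measurable variable, for each $s$. Let $\mathcal H_s=\sigma(\{\tau\le u\}:u\le s)$. Every $\mathcal F_s\vee\mathcal H_s$-measurable $\xi$ with $|\xi|\le1$ has the form $a+b\mathbf 1_{\{\tau>s\}}$, where $a$ and $b$ are bounded and $\mathcal F_s$-measurable and $|b|\le2$. Hence $J\le4\sup_\Delta\|N^{\theta_\Delta}\|^2$, where

$$\theta_\Delta=\sum_i\mathbf 1_{\{\tau>t_i\}}\mathbf 1_{(t_i,t_{i+1}]}.$$

Since $|(\theta_\Delta\cdot M)_T|\le\sup_t|M_t|$, Doob's inequality and (2) give $\|N^{\theta_\Delta}\|\le2$. Thus $J\le16$ for every honest time, which recovers the classical theorem.

EXAMPLE 4.6. The change of measure in Theorem 3.1 is necessary. In a Brownian filtration, let $t_k$ increase strictly to $T$, and let $Y_k$ be the sign of the increment over $(t_{k-1},t_k]$. Let $\nu$ be an independent integer-valued variable with $P(\nu\ge k)=k^{-1/2}$. The variable $G=(\nu,Y_1,\dots,Y_\nu)$ takes countably many values, so (H′) holds [20]. But testing with $Y_k\mathbf 1_{\{\nu\ge k\}}$ on $(t_{k-1},t_k]$ gives $J\ge\sum_kP(\nu\ge k)^2=\infty$.

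**5. Viability and the additional logarithmic utility.** The filtrations remain arbitrary, but prices are now continuous. A continuous $\mathbb R^d$-valued process $S$ is called *viable* in a filtration if

$$S=S_0+M+\langle M,L\rangle$$

for continuous local martingales $M$ and $L$, with values in $\mathbb R^d$ and $\mathbb R$. This is equivalent to $S$ being a semimartingale without arbitrage of the first kind [17]. By Girsanov's theorem, viability is invariant under equivalent changes of measure.

Let $M$ be a real continuous $(\mathcal F_t)$-local martingale. A $(\mathcal G_t)$-predictable process $\alpha$ is its *information drift* if $\widetilde M=M-\int\alpha\,d\langle M\rangle$ is a $(\mathcal G_t)$-local martingale. Put

$$K(M)=\int_0^T\alpha^2\,d\langle M\rangle,$$

and $K(M)=\infty$ if there is no information drift. Consider a market with one risky asset whose price has martingale part $M$, and in which the public has finite utility. If $EK(M)<\infty$, the insider's additional logarithmic utility is $\frac12EK(M)$ ([5], Proposition 1.4).

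We shall use the following fact. If $K(M)<\infty$ and $h$ is $(\mathcal F_t)$-predictable with $\int_0^Th^2d\langle M\rangle<\infty$, then

$$h\cdot M=h\cdot\widetilde M+\int h\alpha\,d\langle M\rangle.\tag{10}$$

For bounded $h$, this holds because the stochastic integral is the same in both filtrations. The general case follows by truncation.

DEFINITION 5.1. For $\theta\in\mathcal S$, let $v^\theta_t=E(\xi_i^2|\mathcal F_t)$ on $(t_i,t_{i+1}]$. With the convention $1/0=\infty$, the *Fisher information* of $(\mathcal G_t)$ relative to $(\mathcal F_t)$ is

$$R=\sup_{\theta\in\mathcal S}E\int_0^T\frac{d\langle(N^\theta)^c\rangle}{v^\theta}.$$

The name refers to the Cramér–Rao ratio. Like $J$, this quantity involves only conditional expectations of variables known to the insider. The difference is that they are now measured by their conditional second moment instead of their supremum.

LEMMA 5.2. *We have $R=\sup_MEK(M)$, where $M$ runs over the continuous $(\mathcal F_t)$-local martingales.*

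PROOF. Passing to $e^{-\langle M\rangle}\cdot M$ does not change $K$, so we may restrict to continuous $M\in\mathcal M$. Let

$$\Phi(\theta,M)=2E(\theta\cdot M)_T-E\int_0^T\theta^2\,d\langle M\rangle .$$

We claim that

$$EK(M)=\sup_{\theta\in\mathcal S}\Phi(\theta,M).\tag{11}$$

If $EK(M)<\infty$, then $E(\theta\cdot M)_T=\int\theta\alpha\,dP_M$. Since $\mathcal S$ is dense among the $(\mathcal G_t)$-predictable processes in $L^2(P_M)$, (11) follows. Conversely, if the supremum is finite, then $\theta\mapsto E(\theta\cdot M)_T$ is bounded for the norm of $L^2(P_M)$. Its Riesz representative is a square integrable information drift. This proves (11).

Now fix $\theta$, and write $N=(N^\theta)^c$ and $v=v^\theta$. By (2) and optional projection,

$$\Phi(\theta,M)=E\Big[2\langle N,M\rangle_T-\int_0^Tv\,d\langle M\rangle\Big].$$

By the Kunita–Watanabe inequality, this is at most $E\int v^{-1}d\langle N\rangle$. For $M=(v_-+\varepsilon)^{-1}\cdot N$, it is at least $E\int(v+\varepsilon)^{-1}d\langle N\rangle$. Let $\varepsilon\downarrow0$ and interchange the suprema over $\theta$ and $M$. □

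In the complete market of [5], Section 5, the lemma shows that $R/2$ is the Shannon information difference of the filtrations.

THEOREM 5.3. *The following are equivalent:*

(i) *Every continuous process, of any finite dimension, that is viable in $(\mathcal F_t)$ is viable in $(\mathcal G_t)$.*

(ii) *$K(M)<\infty$ a.s. for every continuous $(\mathcal F_t)$-local martingale $M$.*

(iii) *$R_Q<\infty$ for some $Q\sim P$.*

*Under such a measure $Q$, the supremum of the additional logarithmic utility over all continuous markets with one risky asset and finite public utility is $R_Q/2$.*

PROOF. Taking $S=M$ and using the Kunita–Watanabe inequality shows that (i) implies (ii).

Assume (ii), and let $S=S_0+M+\langle M,L\rangle$ be viable in $(\mathcal F_t)$. By orthogonalization, $L$ and the components of $M$ are sums of stochastic integrals with respect to finitely many strongly orthogonal continuous local martingales $X^k$. Let $\alpha^k$ be their information drifts, and put $L'=\sum_k\alpha^k\cdot\widetilde X^k$. By (10),

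$$S=S_0+\widetilde M+\langle\widetilde M,L'+\widetilde L\rangle.$$

Thus (i) and (ii) are equivalent, and both are invariant under equivalent changes of measure. By Lemma 5.2, (iii) implies (ii), and the final assertion holds.

It remains to derive (iii) from (ii). We first show that the convex hull of the variables $K(M)$ is bounded in probability. Boundedness can be tested on sequences, so it suffices to consider countably many local martingales $M^k$. The process $C=\sum_k2^{-k}(1-e^{-\langle M^k\rangle})$ is bounded, continuous and increasing, and $d\langle M^k\rangle=\sigma_k^2\,dC$ with predictable $\sigma_k\ge0$. Replace $M^k$ by $(\sigma_k^{-1}\mathbf 1_{\{\sigma_k>0\}})\cdot M^k$. By (10) this leaves $K(M^k)$ unchanged, so we may assume $\sigma_k\in\{0,1\}$.

Let $\mathcal E$ be the Banach space of continuous $M\in\mathcal M$ with $d\langle M\rangle\le r^2dC$ for some constant $r$, normed by the least such $r$. For $M\in\mathcal E$, write the $(\mathcal G_t)$-drift as $\int\gamma^MdC$. By (ii), $M\mapsto\gamma^M$ maps $\mathcal E$ linearly into the space of $(\mathcal G_t)$-predictable processes with $\int_0^T\gamma^2dC<\infty$ a.s. This space is complete for the metric given by $E[1\wedge(\int\gamma^2dC)^{1/2}]$.

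The map has a closed graph. Indeed, if a sequence tends to $0$ in $\mathcal E$, then its members and their $(\mathcal G_t)$-martingale parts tend to $0$ uniformly in probability, and so do their drifts. By the closed graph theorem ([21], Chapter 2),

$$\psi(r):=\sup_{\|M\|_{\mathcal E}\le3}P\Big(\int_0^T(\gamma^M)^2dC>r\Big)\to0\qquad\text{as }r\to\infty.$$

A finite convex combination can be written as

$$\sum_k\lambda_kK(M^k)=\int_0^Ts^2\,dC,\qquad s^2=\sum_k\lambda_k(\gamma^{M^k})^2.$$

Define $M^g$ as in Lemma 3.2, and write $d\langle M^g\rangle=\sigma_g^2\,dC$. Then $E'\sigma_g^2\le1$. The martingale $\mathbf 1_{\{\sigma_g\le3\}}\cdot M^g$ has norm at most $3$ in $\mathcal E$, and its drift density is $\gamma_g=\mathbf 1_{\{\sigma_g\le3\}}\sum_kg_k\sqrt{\lambda_k}\gamma^{M^k}$. For almost every $(\omega,t)$,

$$P'(\gamma_g^2\ge s^2/4)\ge0.617-\tfrac19>\tfrac12.$$

Lemma 1.1 and Fubini's theorem give $P(\int s^2dC>16r)\le3\psi(r)$. This proves the boundedness.

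Apply Lemma 1.2 to the convex hull of the variables $K(M)\wedge n$. We obtain $0<q\le1$ and $c<\infty$ with $E[qK(M)]\le c$ for all $M$. Put

$$dQ=\frac q{Eq}\,dP,\qquad Z_t=E(q|\mathcal G_t),\qquad z_t=E(q|\mathcal F_t),$$

and let $L=Z_-^{-1}\cdot Z^c$ and $\ell=z_-^{-1}\cdot z^c$, each in its own filtration.

A continuous $(\mathcal F_t)$-local martingale under $Q$ has the form $X=M-\langle M,\ell\rangle$, where $M$ is one under $P$. By Girsanov's theorem, the $(\mathcal G_t)$-drift of $X$ under $Q$ is

$$\int\alpha\,d\langle M\rangle+\langle\widetilde M,L\rangle-\langle M,\ell\rangle.$$

The Kunita–Watanabe inequality gives $K_Q(X)\le3(K(M)+\langle L\rangle_T+\langle\ell\rangle_T)$. By Lemma 1.3,

$$E[q\langle L\rangle_T]=E\int_0^T Z_-^{-1}\,d\langle Z^c\rangle\le2/e,$$

and likewise for $\ell$. Hence $R_Q\le3(c+4/e)/Eq$ by Lemma 5.2. □

EXAMPLE 5.4. Let $(\mathcal F_t)$ be generated by independent Brownian motions $W^1,W^2,\dots$. Take $T<1$ and enlarge initially by $G=(W^k_1)_{k\ge1}$. The information drift of $W^k$ is $(W^k_1-W^k_t)/(1-t)$. Given $\mathcal F_t$, these drifts are independent and centered, with variance $1/(1-t)$. So $EK(M)\le-\log(1-T)$ for every finite sum $M=\sum h^k\cdot W^k$ in $\mathcal M$.

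Such sums are dense in $\mathcal M$, so (11) and Lemma 5.2 give $R\le-\log(1-T)$. All $(\mathcal F_t)$-martingales are continuous, and hence $J\le R$. Thus both (H′) and the conditions of Theorem 5.3 hold.

Jacod's condition fails, however. The averages $m^{-1}\sum_{k\le m}W^k_TW^k_1$ tend to $T$ under the joint law of $(W^k_T)_k$ and $G$, and to $0$ under the product of the marginals.

**6. A converse of Jacod's theorem.** Jacod's condition is not necessary for (H′) in a given filtration. We now show that it is exactly the condition under which the semimartingale property is stable.

Let $(\mathcal F_t)$ be generated by a Brownian motion $W=(W_t)_{t\le T}$, and let $G$ take values in a Polish space. Denote by $\pi$ the mass of the singular part of $P_{W,G}$ with respect to $P_W\otimes P_G$. Jacod's condition on $[0,T]$ states that $\pi=0$. We call $B$ a *recoding* of $W$ if it is a Brownian motion in its own filtration and generates $\mathcal F_T$ up to null sets.

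THEOREM 6.1. *Let $r\in(0,T)$ and $\varepsilon>0$. There are a recoding $B$ with $E\sup_t|B_t-W_t|\le\varepsilon$ and finitely many continuous processes $B^1,\dots,B^m$ on $[0,T]$, measurable with respect to $\sigma(G,B_u:u\le r)$, such that*

$$P(B=B^l\text{ on }[0,T]\text{ for some }l)\ge\pi-\varepsilon .$$

*If $B$ is not required to be close to $W$, one can take $m=1$.*

The proof adapts the random binning idea of Slepian and Wolf [23].

PROOF. By the isomorphism theorem for atomless standard probability spaces, we can write $W=f(X)$ with $X=(X_1,X_2,\dots)$ a sequence of independent fair bits and $f$ almost surely invertible. We arrange that the odd bits code $W$ on $[0,r]$ and the even bits code its increments after $r$. Let $\lambda$ be the law of $X$. Choose a Borel set $D$ with

$$(\lambda\otimes P_G)(D)=0,\qquad P((X,G)\in D)=\pi.$$

By martingale convergence in $C[0,T]$, there is an even $n_0$ such that

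$$E\sup_t|W_t-E(W_t|X_1,\dots,X_{n_0})|\le\varepsilon/2.\tag{12}$$

If closeness is not required, take $n_0=0$ instead.

Let $\varepsilon_k=2^{-k-1}\varepsilon$ for $k\ge1$. The sets that depend on finitely many bits and on the value of $G$ form a generating algebra. We can therefore choose, inductively, $n_k\ge n_{k-1}+2$ and a set $D_k$ depending only on the first $n_k$ bits and on the value of $G$, such that

$$(P_{X,G}+\lambda\otimes P_G)(D_k\triangle D)\le\varepsilon_k2^{-n_{k-1}-1}.$$

The positions $n_{k-1}+1,\dots,n_k$ form the $k$th block, of length $l_k$. Let $\Sigma_k(G)\subset\{0,1\}^{n_k}$ be the section of $D_k$ at $G$. Then

$$E|\Sigma_k(G)|=2^{n_k}(\lambda\otimes P_G)(D_k)\le\varepsilon_k2^{l_k-1}.$$

Write $\oplus$ for addition modulo $2$. As $v$ runs through the $2^{l_k}-1$ nonzero sequences supported in the $k$th block, the sequences $X\oplus v$ have distinct initial segments of length $n_k$. At most $|\Sigma_k(G)|$ of these segments lie in $\Sigma_k(G)$. Averaging over $v$, we find a deterministic $v_k$ with

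$$P((X\oplus v_k,G)\in D_k)\le\varepsilon_k.$$

Consequently, the event

$$\Omega_0=\{(X,G)\in D_k\text{ and }(X\oplus v_k,G)\notin D_k\text{ for all }k\}$$

has probability at least $\pi-2\sum_k\varepsilon_k=\pi-\varepsilon$.

Addition of $v_k$ splits the possible values of the $k$th block into $2^{l_k-1}$ pairs. Code this block bijectively by $l_k-1$ bits $U_k$, which name the pair, and one bit $Y_k$, which names the member of the pair. Define a sequence $X'$ by keeping the first $n_0$ bits of $X$, writing the bits of $U_1,U_2,\dots$ into the remaining odd positions, and writing $Y_1,Y_2,\dots$ into the remaining even positions.

Then $X'$ has law $\lambda$ and determines $X$, so $B=f(X')$ is a recoding. Since $X$ and $X'$ have the same law and share their first $n_0$ bits, (12) gives $E\sup_t|B_t-W_t|\le\varepsilon$.

The path of $B$ on $[0,r]$ determines all the $U_k$. For each of the $2^{n_0}$ possible values of the first $n_0$ bits, decode as follows. Once $n_{k-1}$ bits have been reconstructed, $U_k$ leaves two candidates for the first $n_k$ bits. If exactly one of them lies in $\Sigma_k(G)$, choose it. Otherwise choose the lexicographically smaller one.

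On $\Omega_0$, the run that starts from the correct initial bits reconstructs $X$, by induction on $k$. It therefore reconstructs $X'$ and $B$. Let $B^1,\dots,B^m$, with $m=2^{n_0}$, be the paths produced by these runs. □

THEOREM 6.2. *The following are equivalent:*

(i) *Jacod's condition holds on $[0,T]$.*

(ii) *The Shannon information $I_Q(G,\mathcal F_T)$ is finite for some $Q\sim P$.*

(iii) *For every filtration contained in $\mathcal F_T$ and satisfying the usual conditions, the initial enlargement by $G$ satisfies* (H′).

(iv) *For some $\varepsilon>0$, every recoding $B$ with $E\sup_t|B_t-W_t|\le\varepsilon$ is a semimartingale in its own filtration initially enlarged by $G$.*

PROOF. Assume (i), and let $\varphi$ be the density of $P_{W,G}$ with respect to $P_W\otimes P_G$. Put $dQ=c\,(1\wedge\varphi(W,G)^{-1})\,dP$, where $c$ is the normalizing constant. Then $Q_{W,G}\le c\,P_W\otimes P_G$. Mutual information is the least relative entropy of the joint law with respect to a product measure, so $I_Q(G,\mathcal F_T)\le\log c$. This proves (ii).

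By (3), monotonicity of mutual information and Theorem 3.1, (ii) implies (iii). Clearly (iii) implies (iv).

Suppose that (i) fails, and apply Theorem 6.1 with any $\varepsilon<\pi$. Some $B^l$ equals $B$ with positive probability. On a partition of $[r,T]$, the choice $\xi_i=\operatorname{sign}\delta_iB^l$ defines a simple strategy for the enlarged filtration that is bounded by $1$. On $\{B=B^l\}$, its gain is $\sum_i|\delta_iB|$, which tends to infinity a.s. along the dyadic partitions. Hence $B$ is not a semimartingale in the enlarged filtration, and (iv) fails. □
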